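\documentclass[twoside,a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{{\langle {#1} , {#2} \rangle}}
\newcommand{\proten}{{\widehat{\otimes}}}
\newcommand{\wap}{\operatorname{WAP}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pc}{\operatorname{pc}}
\newcommand{\dc}{\operatorname{dc}}
\newcommand{\CA}{\operatorname{CA}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Dual Banach algebras: complemented commutants and complete reducibility}
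\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daws proved that a unital dual Banach algebra is Connes-amenable if and only
if, in each weak$^*$-continuous representation on a reflexive space, the
commutant is the range of a bounded projection which is a bimodule map over
that commutant.  We remove the bimodule condition: it is enough that the
commutants be complemented as Banach spaces.  Moreover, for one isometric
representation, the projection constant of the commutant equals the least
norm of a $\sigma WC$-virtual diagonal.  We deduce that Connes-amenability
is equivalent to Maschke's theorem for normal reflexive modules, and also to
a distance estimate for commutants.  The same method shows that the weak
global dimension of every Banach algebra equals its weak bidimension.  In
particular, a Banach algebra all of whose modules are flat is amenable.
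\end{abstract}

{\small\noindent
\emph{Keywords:} dual Banach algebra, Connes-amenability, commutant,
quasi-expectation, flat module, weak bidimension}

{\small\noindent
2020 \emph{Mathematics Subject Classification:}
46H15, 46H25, 46M18, 47L10 (primary), 46B10, 46L10, 46M10, 47B47.}


\section{Introduction}

A von Neumann algebra on a Hilbert space $H$ is injective precisely when
there is a norm-one projection of $\mc B(H)$ onto its commutant.  The
condition on the norm can be traded for other conditions.  Bunce and Paschke
\cite{BP} showed that a bounded projection will do if it is a bimodule map
over its range, and Christensen and Sinclair \cite{CS} and Pisier
\cite{Pisier} showed that a completely bounded projection will do.  In
\cite{Daws}, Daws found a version of the Bunce--Paschke theorem for all dual
Banach algebras, with reflexive spaces in the role of Hilbert spaces.  Our
aim is to show that in his theorem nothing need be asked of the projections
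beyond boundedness.

Our notation is mostly that of \cite{Daws}.  Scalars are complex, $E'$ is the
dual of a Banach space $E$, the pairing is $\ip{\cdot}{\cdot}$, and $\proten$
is the projective tensor product.  The bounded operators from $E$ to $F$ form
the space $\mc B(E,F)$; for reflexive $F$ we give it the weak$^*$-topology
coming from $F'\proten E$.  The commutant of $\mc S\subseteq\mc B(E)$ is
$\mc S^c$.  We write $\mc A^\flat=\mc A\oplus_1\mathbb C$ for the algebra
obtained by adjoining a unit to a Banach algebra $\mc A$, whether or not
$\mc A$ has one already.

A Banach algebra $\mc A=(\mc A_*)'$ with separately weak$^*$-continuous
product is a \emph{dual Banach algebra}.  A dual $\mc A$-bimodule $Z$ is
\emph{normal} if $a\mapsto a\cdot z$ and $a\mapsto z\cdot a$ are
weak$^*$-continuous for each $z\in Z$.  Following Runde \cite{Runde1}, we call
$\mc A$ \emph{Connes-amenable} if all weak$^*$-continuous derivations into
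such bimodules are inner.  Given a representation
$\pi:\mc A\rightarrow\mc B(E)$, a \emph{quasi-expectation} is a bounded
projection of $\mc B(E)$ onto $\pi(\mc A)^c$ which is a
$\pi(\mc A)^c$-bimodule map.  Daws calls a unital dual Banach algebra
\emph{injective} if each of its unital weak$^*$-continuous representations on
a reflexive space has a quasi-expectation, and he proves in
\cite[Theorem~6.13]{Daws} that this is the same as Connes-amenability.  Later
work has produced a bicommutant theorem \cite{Daws2}, and further
descriptions of Connes-amenability by virtual diagonals \cite{CSS}, but we
know of no weakening of the hypothesis in Daws's theorem.

Our main result, Theorem~\ref{main}, is that Connes-amenability is equivalent
to each of the following, required of the same representations: that
$\pi(\mc A)^c$ be a complemented subspace of $\mc B(E)$; that each
complemented invariant subspace of $E$ have an invariant complement; that
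each weak$^*$-continuous derivation into $\mc B(E)$ be inner; and that the
distance from an operator to $\pi(\mc A)^c$ be controlled by its commutators
with $\pi(\mc A)$.  No constant is lost in dropping the bimodule condition.
By Theorem~\ref{constants}, there is an isometric representation for which
the least norm of a linear projection onto the commutant is exactly the
least norm of a $\sigma WC$-virtual diagonal.  The second condition in our
list is the reflexive analogue of Gifford's total reduction property
\cite{Gifford}.  On Hilbert spaces, conditions of this type do not detect
injectivity (see Example~\ref{vn}).

The proofs rest on Theorem~\ref{core}.  Suppose that for each module norm on
each $E^n$ we have a projection onto the commutant, of norm at most $C$.  We
show that one projection then serves for all of these norms at once, and
that this forces it to be a bimodule map.  The idea is to place finitely
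many given norms on subspaces of $E\otimes\mathbb C^d$ whose translates under
a finite irreducible group are almost orthogonal, and then to average over
the group.

That argument makes no use of reflexivity, and in the last section we apply
it to arbitrary Banach algebras.  Every Banach module over an amenable
Banach algebra is flat (see \cite[Chapter~VII]{Hel} or
\cite[Theorem~2.4]{DDPR}).  The converse is an old question in Helemskii's
homology theory, which as far as we know has remained open.  We prove the
converse, together with its analogue in every degree.


\section{Basic properties of normal modules}\label{sec_basic}

Module actions are taken to be contractive, so that
$\|a\cdot x\|\leq\|a\|\|x\|$; a bounded action becomes contractive under an
equivalent norm.  In this section and in Section~\ref{sec_ca}, unless we say
otherwise, algebras have a unit $1$ of norm one, and a \emph{module} is a
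unital Banach left module.  The associated representation is denoted by
$\pi$.

Let $(\mc A,\mc A_*)$ be a dual Banach algebra.  A module $E$ is
\emph{normal} if $a\mapsto\ip{\mu}{a\cdot x}$ lies in $\mc A_*$ for all
$x\in E$ and $\mu\in E'$.  For reflexive $E$, this says that $\pi$ is
weak$^*$-continuous.  Since $\mc A_*$ is closed in $\mc A'$, it is enough to
test $x$ and $\mu$ from sets with dense linear span.  Thus closed submodules
and $\ell^2$-direct sums of normal reflexive modules are again normal and
reflexive, as is the dual of a normal reflexive right module.

We regard $T\in(\mc A\proten\mc A)'$ as a bilinear form, with the module
actions
\[ (T\cdot c)(a,b)=T(ca,b),\quad (c\cdot T)(a,b)=T(a,bc)
\qquad (a,b,c\in\mc A). \]
Let $\Sigma=\sigma WC((\mc A\proten\mc A)')$ be the closed submodule of those
$T$ for which $c\mapsto T\cdot c$ and $c\mapsto c\cdot T$ are
weak$^*$-weak continuous.  If $\Delta$ is the product map, then
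$\Delta'(\mc A_*)\subseteq\Sigma$ by \cite[Corollary~4.6]{Runde2}.  So we may
define $\Delta_w:\Sigma'\rightarrow\mc A$ by
$\ip{\Delta_w(M)}{\lambda}=\ip{M}{\Delta'(\lambda)}$ for
$\lambda\in\mc A_*$.  A \emph{$\sigma WC$-virtual diagonal} is an
$M\in\Sigma'$ with $\Delta_w(M)=1$ and $c\cdot M=M\cdot c$ for all
$c\in\mc A$.  We write $\CA(\mc A)$ for the least norm of such an $M$, and
put $\CA(\mc A)=\infty$ if there is none.  We shall use Runde's
characterisation \cite[Theorem~4.8]{Runde2}.

\begin{theorem}\label{runde}
A unital dual Banach algebra $\mc A$ is Connes-amenable if and only if
$\CA(\mc A)<\infty$.
\end{theorem}

For a module $E$, and for $\mu\in E'$, $S\in\mc B(E)$ and $x\in E$, define
$[\mu,S,x]\in(\mc A\proten\mc A)'$ by
\[ [\mu,S,x](a,b)=\ip{\mu\cdot a}{S(b\cdot x)} \qquad (a,b\in\mc A). \]
This expression is trilinear and contractive in $\mu$, $S$ and $x$, and
\begin{equation}\label{actions}
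[\mu,S,x]\cdot c=[\mu\cdot c,S,x],\quad c\cdot[\mu,S,x]=[\mu,S,c\cdot x]
\qquad (c\in\mc A).
\end{equation}
As bounded linear maps are weakly continuous, $[\mu,S,x]\in\Sigma$ whenever
$E$ is normal and reflexive.  Daws showed in \cite[Theorem~6.8]{Daws} that
every member of $\Sigma$ arises in this way, with norms controlled up to an
absolute constant.  We include a short proof, which gives the constant $1$.
Like his, it depends on the construction of \cite{DFJP}.

\begin{lemma}\label{dfjp}
Let $r$ be a seminorm on a dual Banach algebra $\mc A$, with $r(1)\leq1$ and
$r(cb)\leq\|c\|r(b)$ for $b,c\in\mc A$.  Suppose that every linear functional
dominated by $r$ lies in $\mc A_*$.  Then there are a normal reflexive module
$F$ and $x\in F$ such that $\|x\|\leq1$, $\mc A\cdot x$ is dense in $F$, and
$r(b)\leq\|b\cdot x\|$ for $b\in\mc A$.
\end{lemma}
\begin{proof}
Let $Z$ be the Hausdorff completion of $(\mc A,r)$, which is a module.  The
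canonical map $j:\mc A\rightarrow Z$ is weak$^*$-weak continuous by
hypothesis.  Hence $Z$ is normal, and the image $K$ of the closed unit ball
of $\mc A$ is weakly compact.  Let $\|\cdot\|_n$ be the gauge of
$2^nK+2^{-n}B_Z$, where $B_Z$ is the unit ball of $Z$, and let $F_0$ consist
of those $z\in Z$ with
\[ \|z\|_{F_0}:=\max\Big\{\|z\|_Z,
\Big(\sum_{n\geq1}\|z\|_n^2\Big)^{1/2}\Big\}<\infty. \]
By \cite[Lemma~1]{DFJP}, the second term is the norm of a reflexive Banach
space which is continuously included in $Z$.  So $F_0$ is reflexive.  The
unit ball of $\mc A$ preserves $K$ and $B_Z$, so $F_0$ is a module.  The
inclusion $\iota:F_0\rightarrow Z$ is injective, so by reflexivity
$\iota'(Z')$ is norm dense in $F_0'$, and thus $F_0$ is normal.  Put
$x=j(1)\in K$.  Then $\|x\|_n\leq2^{-n}$, so that $\|x\|_{F_0}\leq1$, while
$r(b)=\|b\cdot x\|_Z\leq\|b\cdot x\|_{F_0}$.  Take $F$ to be the closure of
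$\mc A\cdot x$ in $F_0$.
\end{proof}

\begin{proposition}\label{factor}
Let $\mc A$ be a dual Banach algebra, and let $T\in\Sigma$ have norm one.
Then there is a normal reflexive module $E$ such that $T=[\mu,S,x]$ for some
$\mu\in E'$, $S\in\mc B(E)$ and $x\in E$, each of norm at most one.
\end{proposition}
\begin{proof}
We have both $|T(a,b)|\leq\|T\cdot a\|\|b\|$ and
$|T(a,b)|\leq\|a\|\|b\cdot T\|$.  So $|T(a,b)|\leq p_0(a)q_0(b)$, where
\[ p_0(a)=\big(\|a\|\|T\cdot a\|\big)^{1/2},\qquad
q_0(b)=\big(\|b\|\|b\cdot T\|\big)^{1/2}. \]
Let $q(b)$ be the infimum of $\sum_k q_0(b_k)$ over all finite
decompositions $b=\sum_k b_k$, and form $p$ from $p_0$ in the same way.
These are seminorms, and $|T(a,b)|\leq p(a)q(b)$ by bilinearity.

We check that Lemma~\ref{dfjp} applies to $q$.  The inequalities $q(1)\leq1$
and $q(cb)\leq\|c\|q(b)$ are inherited from $q_0$.  Let $\lambda$ be a linear
functional dominated by $q$, and let $\epsilon>0$.  Since
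$q(b)\leq\epsilon\|b\|+\epsilon^{-1}\|b\cdot T\|$, the Hahn--Banach theorem
gives $\lambda=\lambda_1+\lambda_2$, where $\|\lambda_1\|\leq\epsilon$ and
$\ip{\lambda_2}{b}=\ip{\Phi}{b\cdot T}$ for some $\Phi\in\Sigma'$.  As
$T\in\Sigma$, we have $\lambda_2\in\mc A_*$.  Letting $\epsilon\rightarrow0$
shows that $\lambda\in\mc A_*$.

Let $F$ and $x_0$ be given by the lemma for $q$.  Its right-handed version,
applied to $p$, gives a right module $G$ and a vector $\mu_0\in G$.  Then
$|T(a,b)|\leq\|\mu_0\cdot a\|\|b\cdot x_0\|$, so there is a contraction
$R:F\rightarrow G'$ with $T(a,b)=\ip{R(b\cdot x_0)}{\mu_0\cdot a}$.  Now take
$E=F\oplus_2G'$, $x=(x_0,0)$, $\mu=(0,\mu_0)$ and $S(y,z)=(0,R(y))$.
\end{proof}

\begin{definition}
A normal reflexive module $E$ is \emph{full} if $\pi$ is injective and the
forms $[\mu,S,x]$ arising from $E$ span a dense subspace of $\Sigma$.
\end{definition}

\begin{corollary}\label{full_exists}
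Every unital dual Banach algebra has a full module for which $\pi$ is an
isometry.
\end{corollary}
\begin{proof}
Choose a module as in Proposition~\ref{factor} for each norm-one
$T\in\Sigma$, and let $E$ be the $\ell^2$-direct sum of these.  Every member
of $\Sigma$ then arises from $E$.  If $\lambda\in\mc A_*$ has norm one, then
so does $\Delta'(\lambda)$, and writing $\Delta'(\lambda)=[\mu,S,x]$ as in
the proposition gives
$|\ip{a}{\lambda}|=|\ip{\mu}{\pi(a)S(x)}|\leq\|\pi(a)\|$ for $a\in\mc A$.
So $\pi$ is an isometry.
\end{proof}


\section{Projections and module norms}\label{sec_core}

In this section $\mc A$ is any Banach algebra, $X$ is a Banach right
$\mc A$-module, $Y$ is a Banach left $\mc A$-module, and $W$ is a Banach
space.  Until Section~\ref{sec_flat} we shall need only $W=\mathbb C$.

Let $\mc A$ act coordinatewise on $X^n$ and $Y^n$, which carry the
$\ell^2$-sum norm $\|\cdot\|$.  A \emph{module seminorm} on $Y^n$ is a
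continuous seminorm $q$ with $q(a\cdot y)\leq\|a\|q(y)$ for all $a$ and $y$.
It is a \emph{module norm} if it is equivalent to $\|\cdot\|$.  We use the
same terms for $X^n$.

Let $\mc V=(X\proten W\proten Y)'$, the space of bounded trilinear forms.  A
matrix $\beta=(\beta_{ij})\in M_n(\mc V)$ is a form on
$X^n\times W\times Y^n$, by
\[ \beta(x,w,y)=\sum_{i,j}\beta_{ij}(x_i,w,y_j). \]
We think of $x$ as a row and of $y$ as a column.  For scalar matrices $U_1$
and $U_2$ of suitable sizes, we then have
$(U_1\beta U_2)(x,w,y)=\beta(xU_1,w,U_2y)$.  Given module seminorms $p$ on
$X^n$ and $q$ on $Y^n$, let $\|\beta\|_{p,q}$ be the least $K$ such that
\[ |\beta(x,w,y)|\leq K\,p(x)\|w\|q(y) \qquad (x\in X^n,\ w\in W,\ y\in Y^n), \]
or $\infty$ if there is no such $K$.  For $P\in\mc B(\mc V)$, let $P_n$ be
the map on $M_n(\mc V)$ which applies $P$ to each entry.

We first need a subspace of $\mathbb C^d$ which is almost orthogonal to its
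translates under an irreducible group.  The vectors used below are the cubic
phase sequences of Alltop \cite{Alltop}.

\begin{lemma}\label{vectors}
Let $m\geq1$ and $\epsilon>0$.  There are an integer $d$, a finite group
$\Gamma$ of unitary matrices which spans $M_d(\mathbb C)$, and an isometry
$V:\mathbb C^m\rightarrow\mathbb C^d$, such that
$\|V^*\gamma V\|\leq\epsilon$ for each non-scalar $\gamma\in\Gamma$.
\end{lemma}
\begin{proof}
Let $d>\max(m,3)$ be prime, let $\omega=e^{2\pi i/d}$, and identify
$\mathbb C^d$ with $\ell^2(\mathbb F_d)$.  Let $\Gamma$ be the group of
operators
\[ (\gamma_{a,b,c}v)(t)=\omega^{c+bt}v(t+a) \qquad (a,b,c\in\mathbb F_d). \]
The $d^2$ operators $\gamma_{a,b,0}$ are orthogonal for the trace inner
product, and so span $M_d(\mathbb C)$.  Let $U$ be the $d\times m$ matrix
with columns $u_k(t)=d^{-1/2}\omega^{kt^3}$, for $1\leq k\leq m$.  The
$(j,k)$ entry of $U^*\gamma_{a,b,c}U$ is
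\[ \frac1d\sum_{t\in\mathbb F_d}\omega^{f(t)},\qquad
f(t)=c+bt+k(t+a)^3-jt^3. \]
The degree of $f$ is $3$ if $j\neq k$; it is $2$ if $j=k$ and $a\neq0$; and
it is $1$ if $j=k$, $a=0$ and $b\neq0$.  Weil's bound
\cite[Theorem~5.38]{LN} states that
$|\sum_t\omega^{f(t)}|\leq(\deg f-1)\sqrt d$ when $1\leq\deg f<d$.  Hence
$\|U^*U-I\|\leq2md^{-1/2}$, and $\|U^*\gamma U\|\leq2md^{-1/2}$ for
non-scalar $\gamma$.  For large $d$ we can take $V=U(U^*U)^{-1/2}$.
\end{proof}

\begin{theorem}\label{core}
Let $\mc N$ be a weak$^*$-closed subspace of $\mc V$, and let $C<\infty$.
Suppose that for each $n$, and all module norms $p$ on $X^n$ and $q$ on
$Y^n$, there is a projection of $(M_n(\mc V),\|\cdot\|_{p,q})$ onto
$M_n(\mc N)$ of norm at most $C$.  Then there is a single projection $P$ of
$\mc V$ onto $\mc N$ such that
\begin{equation}\label{all_norms}
\|P_n(\beta)\|_{p,q}\leq C\|\beta\|_{p,q}
\end{equation}
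for all $n$, all module seminorms $p$ on $X^n$ and $q$ on $Y^n$, and all
$\beta\in M_n(\mc V)$ with $\|\beta\|_{p,q}<\infty$.
\end{theorem}
\begin{proof}
It is enough to obtain (\ref{all_norms}) for module norms.  Indeed, given
seminorms $p$ and $q$, we can apply it to $p+\eta\|\cdot\|$ and
$q+\eta\|\cdot\|$, evaluate at a point, and let $\eta\rightarrow0$.  Next,
the projections of $\mc V$ onto $\mc N$ of norm at most $C$ form a compact
set in the topology of pointwise weak$^*$-convergence.  This norm bound is
itself an instance of (\ref{all_norms}), and each triple $(n,p,q)$ imposes a
closed condition on $P$.  So we need only find a $P$ which works for finitely
many given triples $(n_k,p_k,q_k)$, $1\leq k\leq s$, where $p_k$ and $q_k$
are module norms.

Because these norms are equivalent to the standard ones, there is
$\epsilon>0$ such that, for all $k$ and $l$,
\begin{equation}\label{small}
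p_l(xU_1)\leq p_k(x),\quad q_l(U_2y)\leq q_k(y)
\qquad (x\in X^{n_k},\ y\in Y^{n_k}),
\end{equation}
whenever $U_1$ and $U_2$ are scalar matrices of the appropriate sizes and of
norm at most $\epsilon$.  Apply Lemma~\ref{vectors} with this $\epsilon$ and
with $m=n_1+\cdots+n_s$.  Cut $V$ into blocks $V_1,\ldots,V_s$, where $V_k$
has size $d\times n_k$.  For $\gamma\in\Gamma$, the matrix
$V_l^*\gamma V_k$ has norm at most $\epsilon$, except when $k=l$ and
$\gamma$ is scalar; in that case it is a unimodular multiple of the identity.

Define
\[ p(x)=\max_{l,\gamma}\,p_l(x\gamma V_l),\quad
q(y)=\max_{l,\gamma}\,q_l(V_l^*\gamma y) \qquad (x\in X^d,\ y\in Y^d). \]
Scalar matrices commute with the action of $\mc A$, so these are module
seminorms, and they are $\Gamma$-invariant.  As $\Gamma$ spans
$M_d(\mathbb C)$, each coordinate of $y$ is a fixed linear combination of
coordinates of the vectors $V_1^*\gamma y$.  Thus $q$ is a module norm, and
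likewise so is $p$.  By definition, $p_k(xV_k)\leq p(x)$ and
$q_k(V_k^*y)\leq q(y)$, which gives
\begin{equation}\label{up}
\|V_k\beta V_k^*\|_{p,q}\leq\|\beta\|_{p_k,q_k}
\qquad (\beta\in M_{n_k}(\mc V)).
\end{equation}
By (\ref{small}) and the choice of $V$, we also have $p(xV_k^*)\leq p_k(x)$
and $q(V_ky)\leq q_k(y)$ for $x\in X^{n_k}$ and $y\in Y^{n_k}$, which gives
\begin{equation}\label{down}
\|V_k^*\alpha V_k\|_{p_k,q_k}\leq\|\alpha\|_{p,q}
\qquad (\alpha\in M_d(\mc V)).
\end{equation}

By hypothesis there is a projection $R$ of $(M_d(\mc V),\|\cdot\|_{p,q})$
onto $M_d(\mc N)$ with $\|R\|\leq C$.  We average it in the manner of Rudin
\cite{Rudin}, setting
\[ \tilde R(\alpha)=\frac1{|\Gamma|^2}\sum_{\gamma_1,\gamma_2\in\Gamma}
\gamma_1^{-1}R(\gamma_1\alpha\gamma_2)\gamma_2^{-1}
\qquad (\alpha\in M_d(\mc V)). \]
Multiplication on either side by a member of $\Gamma$ is an isometry which
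preserves $M_d(\mc N)$.  So $\tilde R$ is again a projection onto
$M_d(\mc N)$ of norm at most $C$.  It commutes with left and right
multiplication by $\Gamma$, and therefore by all of $M_d(\mathbb C)$.  Using
matrix units, we see that $\tilde R=P_d$ for some projection $P$ of $\mc V$
onto $\mc N$.  Finally, for $\beta\in M_{n_k}(\mc V)$ we have
$P_{n_k}(\beta)=V_k^*P_d(V_k\beta V_k^*)V_k$, as $V_k^*V_k=I$.  So
(\ref{down}) and (\ref{up}) give
\[ \|P_{n_k}(\beta)\|_{p_k,q_k}\leq\|\tilde R(V_k\beta V_k^*)\|_{p,q}
\leq C\|\beta\|_{p_k,q_k} \qquad (1\leq k\leq s). \qedhere \]
\end{proof}

\begin{corollary}\label{natural}
Let $P$ be as in Theorem~\ref{core}, and let $L\in\mc B(X)$ and
$R\in\mc B(Y)$ be module homomorphisms.  Then $P$ commutes with the map which
sends $\beta\in\mc V$ to the form $(x,w,y)\mapsto\beta(L(x),w,R(y))$.
\end{corollary}
\begin{proof}
By symmetry we may suppose that $L$ is the identity.  Write $\beta^R$ for the
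new form, and let $\alpha\in M_2(\mc V)$ have first row $(\beta,\beta^R)$ and
second row zero.  Then $\alpha(x,w,y)=\beta(x_1,w,y_1+R(y_2))$, so that
$\|\alpha\|_{p,q}\leq\|\beta\|$ for the module seminorms $p(x)=\|x_1\|$ and
$q(y)=\|y_1+R(y_2)\|$.  By (\ref{all_norms}), $P_2(\alpha)$ vanishes whenever
$y=(-R(y_2),y_2)$.  This says that $P(\beta^R)=P(\beta)^R$.
\end{proof}


\section{Connes-amenability and complemented commutants}\label{sec_ca}

We return to the conventions of Section~\ref{sec_basic}.  For modules $F$ and
$G$, let ${_{\mc A}}\mc B(F,G)$ be the space of module homomorphisms.  For
$S\in\mc B(F,G)$, define $\ad S:\mc A\rightarrow\mc B(F,G)$ by
$(\ad S)(a)=\pi(a)S-S\pi(a)$.

\begin{definition}
Let $E$ be a reflexive module over a unital Banach algebra $\mc A$.  The
\emph{projection constant} $\pc(E)$ is the least norm of a linear projection
of $\mc B(E)$ onto $\pi(\mc A)^c$.  The \emph{distance constant} $\dc(E)$ is
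the least $K\geq0$ such that
\[ \dist(S,\pi(\mc A)^c)\leq K\|\ad S\| \qquad (S\in\mc B(E)). \]
Either may be $\infty$.  We write $\mc M(E)$ for the set of modules obtained
by giving some $E^n$ a module norm.
\end{definition}

For reflexive $G$ the space ${_{\mc A}}\mc B(F,G)$ is weak$^*$-closed.  So
distances to it are attained, as is the infimum of the norms of the bounded
projections onto it, if there are any.

\begin{lemma}\label{corners}
Let $E$ be an $\ell^2$-direct sum of reflexive modules, and let $F$ and $G$
be two of the summands, possibly the same one.  If $\pc(E)$ is finite, there
is a projection of $\mc B(F,G)$ onto ${_{\mc A}}\mc B(F,G)$ of norm at most
$\pc(E)$.  If $\dc(E)$ is finite, then
$\dist(S,{_{\mc A}}\mc B(F,G))\leq\dc(E)\|\ad S\|$ for $S\in\mc B(F,G)$.
\end{lemma}
\begin{proof}
Extension by zero, $\mc B(F,G)\rightarrow\mc B(E)$, and compression,
$\mc B(E)\rightarrow\mc B(F,G)$, are contractive $\mc A$-bimodule maps, and
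the second is a left inverse to the first.  Both claims follow.
\end{proof}

For $M\in(\mc A\proten\mc A)''$ and a reflexive module $E$, define a map
$\Theta_M$ on $\mc B(E)$ by
\[ \ip{\mu}{\Theta_M(S)(x)}=\ip{M}{[\mu,S,x]}
\qquad (\mu\in E',\ S\in\mc B(E),\ x\in E). \]
Then $\|\Theta_M\|\leq\|M\|$.  If $R_1,R_2\in\pi(\mc A)^c$, then
$[\mu,R_1SR_2,x]=[R_1'(\mu),S,R_2(x)]$, and so $\Theta_M$ is always a
$\pi(\mc A)^c$-bimodule map.  The next result concerns one module at a time,
and $\mc A$ need not be dual.

\begin{theorem}\label{local}
Let $E$ be a reflexive module over a unital Banach algebra $\mc A$, and let
$C<\infty$.  The following are equivalent:
\begin{enumerate}
\item $\pc(F)\leq C$ for each $F\in\mc M(E)$;
\item there is $M\in(\mc A\proten\mc A)''$ with $\|M\|\leq C$ such that
   $\Theta_M$ is a quasi-expectation of $\mc B(E)$ onto $\pi(\mc A)^c$.
\end{enumerate}
\end{theorem}
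\begin{proof}
Suppose that (2) holds, and let $F\in\mc M(E)$.  On
$\mc B(F)=M_n(\mc B(E))$ the map $\Theta_M$ acts entry by entry.  It is
therefore a projection onto the commutant $M_n(\pi(\mc A)^c)$, of norm at
most $\|M\|$.

Suppose that (1) holds.  We apply Theorem~\ref{core} with $X=E'$,
$W=\mathbb C$ and $Y=E$, so that $\mc V=\mc B(E)$, and with
$\mc N=\pi(\mc A)^c$.  To check its hypothesis, let $p$ and $q$ be module
norms on $X^n$ and $Y^n$.  Put $F=(Y^n,q)$ and $G=(X^n,p)'$, so that
$F\oplus_2G\in\mc M(E)$.  Then $(M_n(\mc V),\|\cdot\|_{p,q})$ is
$\mc B(F,G)$, and $M_n(\mc N)$ is ${_{\mc A}}\mc B(F,G)$, so
Lemma~\ref{corners} supplies the projection required.  Let $P$ be the
projection given by Theorem~\ref{core}.  We claim that
\begin{equation}\label{hb}
\Big|\sum_{i=1}^n\ip{\mu_i}{P(S_i)(x_i)}\Big|
\leq C\Big\|\sum_{i=1}^n[\mu_i,S_i,x_i]\Big\|
\end{equation}
for all $\mu_i\in E'$, $S_i\in\mc B(E)$ and $x_i\in E$.

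Put $\mu=(\mu_i)$, $x=(x_i)$ and $S=\operatorname{diag}(S_i)$, so that the
form on the right is $[\mu,S,x]$.  For $\eta>0$ define
\[ r(y)=\sup_{\|a\|\leq1}|\ip{\mu}{a\cdot y}|+\eta\|y\|,\quad
q(y)=\sup_{\|b\|\leq1}r(S(b\cdot y)) \qquad (y\in E^n). \]
Then $r$ is a module norm and $q$ is a module seminorm.  The dual norm $p$ of
$r$ is a module norm on $X^n$, with $p(\mu)\leq1$.  As $r(S(y))\leq q(y)$, we
have $\|S\|_{p,q}\leq1$.  So (\ref{all_norms}) gives
\[ |\ip{\mu}{P_n(S)(x)}|\leq Cp(\mu)q(x)
\leq C\big(\|[\mu,S,x]\|+\eta\|S\|\|x\|\big), \]
and (\ref{hb}) follows on letting $\eta\rightarrow0$.

By (\ref{hb}), the rule $[\mu,S,x]\mapsto\ip{\mu}{P(S)(x)}$ gives a
well-defined linear functional, of norm at most $C$, on the span of the forms
arising from $E$.  If $M$ is a Hahn--Banach extension of it, then
$\Theta_M=P$.
\end{proof}

We next show that distance estimates produce projections.

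\begin{proposition}\label{dist_proj}
Let $E$ be a reflexive module over a unital Banach algebra $\mc A$.  If
$\dc(F)\leq K<\infty$ for each $F\in\mc M(E)$, then $\pc(E)\leq1+2K$.
\end{proposition}
\begin{proof}
Let $\rho:\mc B(E)\rightarrow Q=\mc B(E)/\pi(\mc A)^c$ be the quotient map;
we may suppose that $Q\neq\{0\}$.  Let $L$ be a non-zero finite-dimensional
subspace of $Q$, and let $\sigma:L\rightarrow\mc B(E)$ be any linear lifting.
Make $G=\mc B(L,E)$ into a module by $(a\cdot g)(l)=a\cdot g(l)$.  A choice
of basis for $L$ shows that $G$ and $E\oplus_2G$ belong to $\mc M(E)$.

Under the isometry $\mc B(L,\mc B(E))=\mc B(E,G)$, the maps into
$\pi(\mc A)^c$ correspond to the module homomorphisms.  For $S\in\mc B(E)$,
the map $\ad S$ depends only on $\rho(S)$, so that
$\|\ad S\|\leq2\|\rho(S)\|$.  Regarding $\sigma$ as a member of
$\mc B(E,G)$, we thus have
\[ \|\ad\sigma\|=\sup\{\|\ad(\sigma(l))\|:l\in L,\ \|l\|\leq1\}\leq2. \]
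By Lemma~\ref{corners}, we can subtract from $\sigma$ a map into
$\pi(\mc A)^c$ to obtain a lifting $\sigma_L$ with $\|\sigma_L\|\leq2K$.

Take an ultrafilter refining the order filter on the set of such $L$, and for
$l\in Q$ let $\tau(l)$ be the weak$^*$-limit of $\sigma_L(l)$ along it.  Then
$\tau$ is linear and $\|\tau\|\leq2K$.  Cosets of $\pi(\mc A)^c$ are
weak$^*$-closed, so $\rho\tau$ is the identity on $Q$.  Hence
$S\mapsto S-\tau\rho(S)$ is a projection onto $\pi(\mc A)^c$ of norm at most
$1+2K$.
\end{proof}

Now let $\mc A$ be a dual Banach algebra.  On a normal reflexive module,
$\Theta_M$ depends only on the restriction of $M$ to $\Sigma$, and so makes
sense for $M\in\Sigma'$.  By (\ref{actions}) and the definition of
$\Delta_w$,
\begin{equation}\label{theta}
\ip{\mu}{(\ad\Theta_M(S))(c)(x)}=\ip{c\cdot M-M\cdot c}{[\mu,S,x]},
\qquad \Theta_M(I)=\pi(\Delta_w(M)).
\end{equation}
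Part (1) of the next theorem is the usual averaging argument (compare
\cite{BP} and \cite[Proposition~6.3]{Daws}); the point is that it is sharp.

\begin{theorem}\label{constants}
Let $\mc A$ be a unital dual Banach algebra.
\begin{enumerate}
\item Let $F$ be a normal reflexive module.  If $M$ is a $\sigma WC$-virtual
   diagonal, then $\Theta_M$ is a quasi-expectation on $\mc B(F)$.  Both
   $\pc(F)$ and $\dc(F)$ are at most $\CA(\mc A)$.
\item Let $E$ be a full module.  There is a sequence in $\mc M(E)$, with
   first term $E$, whose $\ell^2$-direct sum $E_0$ satisfies
   \[ \pc(E_0)=\CA(\mc A),\qquad
   \dc(E_0)\leq\CA(\mc A)\leq1+2\dc(E_0), \]
   the value $\infty$ being allowed.
\end{enumerate}
In particular, the relations in (2) hold for some isometric,
weak$^*$-continuous representation of $\mc A$ on a reflexive space $E_0$.
\end{theorem}
\begin{proof}
Let $M$ be a $\sigma WC$-virtual diagonal.  By (\ref{theta}), $\Theta_M$ maps
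into $\pi(\mc A)^c$ and fixes $I$.  Being a $\pi(\mc A)^c$-bimodule map, it
is a quasi-expectation, and so $\pc(F)\leq\|M\|$.  Also
\[ \ip{\mu}{(S-\Theta_M(S))(x)}=\ip{M}{[\mu,I,S(x)]-[\mu,S,x]}, \]
and the form on the right is
$(a,b)\mapsto\ip{\mu\cdot a}{(\ad S)(b)(x)}$.  Thus
$\|S-\Theta_M(S)\|\leq\|M\|\|\ad S\|$, which completes the proof of (1).

For (2), let $C$ and $K$ be the suprema of $\pc(F)$ and of $\dc(F)$ over
$F\in\mc M(E)$.  For such $F$ we have $\mc M(F)\subseteq\mc M(E)$, so
$C\leq1+2K$ by Proposition~\ref{dist_proj}.  We claim that
$\CA(\mc A)\leq C$.  If $C$ is finite, then Theorem~\ref{local} gives
$M\in\Sigma'$, with $\|M\|\leq C$, such that $\Theta_M$ is a projection of
$\mc B(E)$ onto $\pi(\mc A)^c$.  By (\ref{theta}), $c\cdot M-M\cdot c$
annihilates each form arising from $E$, and $\pi(\Delta_w(M))=I$.  As $E$ is
full, $M$ is a $\sigma WC$-virtual diagonal, and the claim follows.

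Choose a sequence $(F_k)$ in $\mc M(E)$ with $F_1=E$, $\sup_k\pc(F_k)=C$ and
$\sup_k\dc(F_k)=K$.  Its $\ell^2$-direct sum $E_0$ is normal and reflexive,
and Lemma~\ref{corners} shows that $\pc(E_0)\geq C$ and $\dc(E_0)\geq K$.
Together with (1), this proves (2).  For the last assertion, take $E$ from
Corollary~\ref{full_exists}.
\end{proof}

We can now prove the main result.  The equivalence of its first two
conditions is \cite[Theorem~6.13]{Daws}, which we do not use.

\begin{theorem}\label{main}
Let $\mc A$ be a unital dual Banach algebra.  The following are equivalent,
where $E$ ranges over all normal reflexive modules:
\begin{enumerate}
\item $\mc A$ is Connes-amenable;
\item for each $E$, there is a quasi-expectation of $\mc B(E)$ onto
   $\pi(\mc A)^c$;
\item for each $E$, the subspace $\pi(\mc A)^c$ is complemented in the Banach
   space $\mc B(E)$;
\item for each $E$, every closed submodule which is complemented in $E$ as a
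   Banach space has a closed complement which is a submodule;
\item for each $E$, every weak$^*$-continuous derivation
   $\mc A\rightarrow\mc B(E)$ is inner;
\item for each $E$, there is $K<\infty$ with
   $\dist(S,\pi(\mc A)^c)\leq K\|\ad S\|$ for all $S\in\mc B(E)$.
\end{enumerate}
Moreover, there is one module $E_0$, with $\pi$ isometric, on which it is
enough to check any of (2), (3), (5) or (6).
\end{theorem}
\begin{proof}
Let $E_0$ be as in the last sentence of Theorem~\ref{constants}.  That
theorem and Theorem~\ref{runde} show that (1) implies (2), and that either
(3) or (6), for $E_0$ alone, implies (1).  For any given $E$, (2) implies
(3).  It remains to pass from (1) to (4) to (5) to (6), the last step one
module at a time.

Assume (1), and let $M$ be a $\sigma WC$-virtual diagonal.  Let $R$ be a
bounded projection of $E$ onto a submodule $F$.  If $\mu\in F^\perp$, then
$[\mu,R,x]=0$ for all $x$, so $\Theta_M(R)$ maps into $F$.  If $x\in F$, then
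$[\mu,R,x]=[\mu,I,x]$ for all $\mu$, so $\Theta_M(R)(x)=x$.  Thus
$\Theta_M(R)\in\pi(\mc A)^c$ is a projection onto $F$, and its kernel is the
complement wanted in (4).

Assume (4), and let $D:\mc A\rightarrow\mc B(E)$ be a weak$^*$-continuous
derivation.  Then $D(1)=0$, and after renorming, $E\oplus E$ is a normal
reflexive module for the action
\[ a\cdot(x,y)=(a\cdot x+D(a)(y),\,a\cdot y). \]
The submodule $E\oplus\{0\}$ has a closed invariant complement, which must
have the form $\{(S(y),y):y\in E\}$ for some $S\in\mc B(E)$.  Invariance
means that $\pi(a)S+D(a)=S\pi(a)$, so $D=-\ad S$ and (5) holds.

Finally, assume (5) for some $E$.  The weak$^*$-continuous derivations form a
norm-closed subspace of $\mc B(\mc A,\mc B(E))$, and $\ad$ maps $\mc B(E)$
onto this subspace, with kernel $\pi(\mc A)^c$.  The open mapping theorem
gives (6) for $E$.
\end{proof}

The assumption that there is a unit can be dropped.

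\begin{corollary}\label{nonunital}
Let $\mc A$ be any dual Banach algebra.  Then conditions (1)--(6) of
Theorem~\ref{main} are equivalent when $E$ ranges over all normal reflexive
left modules, unital or not.
\end{corollary}
\begin{proof}
These modules are exactly the unital normal reflexive $\mc A^\flat$-modules,
and conditions (2)--(6) mean the same for $\mc A$ as for $\mc A^\flat$.  So
we need only recall why $\mc A$ is Connes-amenable if and only if
$\mc A^\flat$ is.  In one direction, let $1$ act as the identity on a normal
dual $\mc A$-bimodule, and extend a derivation by $D(1)=0$.  In the other,
let $\mc A$ be Connes-amenable, and let $D$ be a weak$^*$-continuous
derivation of $\mc A^\flat$ into a normal dual bimodule.  After subtracting
an inner derivation, $D$ vanishes on $\mc A$.  Then $z=D(1)$ satisfies
$a\cdot z=z\cdot a=0$ for $a\in\mc A$, and also $z=1\cdot z+z\cdot1$ and
$1\cdot z\cdot1=0$.  Hence $D$ is implemented by $1\cdot z-z\cdot1$.
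\end{proof}

\begin{remark}
Daws asks in \cite[Section~6]{Daws} whether injectivity has a description by
a mapping property.  Condition (4) provides one, although in terms of modules
and not of maps into $\mc A$.  Indeed, (4) holds exactly when, among normal
reflexive modules, every homomorphism defined on a complemented submodule
extends to the whole module.  (Compose with a module projection, or
conversely, extend the identity map.)
\end{remark}

\subsection{Concrete test spaces}

The module of Corollary~\ref{full_exists} is very large, but
Theorem~\ref{constants} lets us start from any full module.

\begin{proposition}\label{bx}
Let $E$ be a non-zero reflexive Banach space with the approximation property.
Then $E$ is a full module over $\mc A=\mc B(E)$.
\end{proposition}
\begin{proof}
Write $\mu\otimes u$ for the operator $z\mapsto\ip{\mu}{z}u$.  Let
$T\in\Sigma$, and let $e=\mu\otimes u$ and $f=\lambda\otimes x$.  Define
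$S\in\mc B(E)$ by $\ip{\xi}{S(y)}=T(\xi\otimes u,\lambda\otimes y)$.  Then
\[ (f\cdot T\cdot e)(a,b)=T(ea,bf)
=T\big((\mu\cdot a)\otimes u,\lambda\otimes b(x)\big)=[\mu,S,x](a,b). \]
So the closed span $\Sigma_0$ of the forms arising from $E$ contains
$f\cdot T\cdot e$ for all finite-rank $e$ and $f$.  By the approximation
property, there is a net of finite-rank operators which tends to $I$
uniformly on compact sets, and hence weak$^*$.  Let first $f$ and then $e$
run through this net.  As $T\cdot e$ and $T$ belong to $\Sigma$, and
$\Sigma_0$ is weakly closed, we find that $T\in\Sigma_0$.
\end{proof}

\begin{example}
Let $E=\ell^p\oplus\ell^q$, where $p$ and $q$ are distinct members of
$(1,\infty)\setminus\{2\}$.  By \cite[Corollary~4.5]{Runde1}, $\mc B(E)$ is
not Connes-amenable.  Daws deduced that some representation of $\mc B(E)$ has
no quasi-expectation, and asked what can be said about the underlying space.
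Since each $E^n$ is isomorphic to $E$, Proposition~\ref{bx} and
Theorem~\ref{constants} show that one can use an $\ell^2$-direct sum of
countably many renormings of $E$ itself.  On this space the commutant is not
even complemented.
\end{example}

\begin{example}\label{vn}
Let $\mc A\subseteq\mc B(H)$ be a von Neumann algebra which is not injective.
Then $\mc A^c$ is not injective either, so by \cite{BP} there is no
quasi-expectation onto $\mc A^c$.  By Theorem~\ref{local} and
Proposition~\ref{dist_proj}, both $\pc$ and $\dc$ have infinite supremum on
$\mc M(H)$.  Hence conditions (3), (5) and (6) of Theorem~\ref{main} all fail
on an $\ell^2$-direct sum of spaces isomorphic to Hilbert spaces.

For (5) and (6) the renormings are essential.  Christensen
\cite{Christensen} showed that every derivation from a properly infinite von
Neumann algebra into $\mc B(H)$ is inner, and the recent preprint \cite{OAI}
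on Kadison's similarity problem announces a distance estimate for all von
Neumann algebras on Hilbert spaces.  Our results do not decide whether one
bounded projection of $\mc B(H)$ onto $\mc A^c$ forces injectivity.
\end{example}


\section{Flat modules and amenability}\label{sec_flat}

Now let $\mc A$ be an arbitrary Banach algebra; modules need not be unital.
For a Banach right module $X$ and a Banach left module $Y$, let
$\mc C^n(X,Y)$ be the space of bounded multilinear forms on
$X\times\mc A^n\times Y$.  Define
$\delta:\mc C^n(X,Y)\rightarrow\mc C^{n+1}(X,Y)$ by
\begin{align*}
(\delta\beta)(x,a_1,\ldots,a_{n+1},y)
&=\beta(x\cdot a_1,a_2,\ldots,a_{n+1},y)\\
&\quad+\sum_{i=1}^n(-1)^i\beta(x,a_1,\ldots,a_ia_{i+1},\ldots,a_{n+1},y)\\
&\quad+(-1)^{n+1}\beta(x,a_1,\ldots,a_n,a_{n+1}\cdot y),
\end{align*}
and let $\mc Z^n(X,Y)$ be its kernel, which is weak$^*$-closed.  This is the
continuous Hochschild complex of $\mc A$ with coefficients in the dual
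bimodule $\mc B(Y,X')=(Y\proten X)'$.

We recall some standard facts from \cite{Hel}.  The cohomology
$\mc H^n(\mc A,\mc B(Y,X'))$ of this complex is
$\operatorname{Ext}^n_{\mc A}(Y,X')$.  The module $X$ is \emph{flat} if and
only if $X'$ is injective, that is, if and only if
$\operatorname{Ext}^1_{\mc A}(Y,X')=0$ for all $Y$.  The \emph{weak global
dimension} of $\mc A$ is the least $n\geq0$ such that
$\operatorname{Ext}^m_{\mc A}(Y,X')=0$ for all $m>n$ and all $X$ and $Y$.
The \emph{weak bidimension} is the least $n\geq0$ such that
$\mc H^m(\mc A,Z')=0$ for all $m>n$ and all Banach bimodules $Z$.  Either may
be $\infty$, and clearly the first is at most the second; see \cite{Pir} for
more about these invariants.

\begin{theorem}\label{dimension}
Let $\mc A$ be a Banach algebra, and let $n\geq0$.  The following are
equivalent:
\begin{enumerate}
\item $\mc H^{n+1}(\mc A,Z')=0$ for every Banach $\mc A$-bimodule $Z$;
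\item $\mc H^{n+1}(\mc A,\mc B(Y,X'))=0$ for all $X$ and $Y$;
\item $\mc Z^n(X,Y)$ is complemented in the Banach space $\mc C^n(X,Y)$ for
   all $X$ and $Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (2) is a special case of (1).  Assume (2), fix $X$ and $Y$, and let
$L$ be the Banach space $\mc Z^{n+1}(X,Y)$.  Then $L\proten X$ is a right
module, and $\mc C^k(L\proten X,Y)=\mc B(L,\mc C^k(X,Y))$, with $\delta$
acting by composition.  The inclusion of $L$ in $\mc C^{n+1}(X,Y)$ is a
cocycle in this complex.  By (2) it equals $\delta\sigma$ for some bounded
$\sigma:L\rightarrow\mc C^n(X,Y)$.  Then $I-\sigma\delta$ is a projection
onto $\mc Z^n(X,Y)$, so (3) holds.

Assume (3).  The projections can be chosen with a common bound $C$.  For
otherwise there are pairs $(X_k,Y_k)$ for which every projection has norm
greater than $k$.  Let $X$ and $Y$ be the $\ell^1$-direct sums of the $X_k$
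and of the $Y_k$.  Extension by zero and restriction are contractions which
commute with $\delta$, so a projection for $(X,Y)$ gives uniformly bounded
projections for the $(X_k,Y_k)$, a contradiction.

From now on let $X=Y=\mc A^\flat$, and write $\mc C^k$ for $\mc C^k(X,Y)$.
Let $W$ be the $n$-fold projective tensor power of $\mc A$, with
$W=\mathbb C$ if $n=0$.  In the notation of Section~\ref{sec_core} we then
have $\mc V=\mc C^n$, and we put $\mc N=\mc Z^n(X,Y)$.  For module norms $p$
and $q$, the space $(M_m(\mc V),\|\cdot\|_{p,q})$ is
$\mc C^n((X^m,p),(Y^m,q))$, and $M_m(\mc N)$ is its subspace of cocycles.  So
Theorem~\ref{core} applies, and gives a projection $P$ of $\mc C^n$ onto
$\mc N$.  For $u,v\in\mc A^\flat$ and $\beta\in\mc C^k$, put
\[ \beta^{u,v}(x,a_1,\ldots,a_k,y)=\beta(ux,a_1,\ldots,a_k,yv). \]
This operation commutes with $\delta$, and by Corollary~\ref{natural} it
commutes with $P$.

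Let $\phi\in\mc C^{n+1}$ satisfy $\delta\phi=0$, and define $h\in\mc C^n$ by
\[ h(a_0+t1,a_1,\ldots,a_n,y)=\phi(1,a_0,a_1,\ldots,a_n,y)
\qquad (a_i\in\mc A,\ t\in\mathbb C,\ y\in\mc A^\flat). \]
Expanding $(\delta\phi)(1,a_0,\ldots,a_{n+1},y)=0$ shows that
$\delta h=\phi$.  So $\tau(\phi):=h-P(h)$ is the unique member of $\ker P$
whose coboundary is $\phi$.  The map $\tau$ is bounded and linear, and by
uniqueness, $\tau(\phi^{u,v})=\tau(\phi)^{u,v}$.

Now let $Z$ be a Banach $\mc A$-bimodule, regarded as a unital
$\mc A^\flat$-bimodule.  For a bounded $k$-cochain
$f:\mc A^k\rightarrow Z'$ and for $z\in Z$, define $f_z\in\mc C^k$ by
\[ f_z(x,a_1,\ldots,a_k,y)=\ip{x\cdot f(a_1,\ldots,a_k)\cdot y}{z}. \]
Then $\delta(f_z)=(\delta f)_z$ and $(f_z)^{u,v}=f_{v\cdot z\cdot u}$.
Suppose that $f$ is an $(n+1)$-cocycle, and define a bounded $n$-cochain $g$
by
\[ \ip{g(a_1,\ldots,a_n)}{z}=\tau(f_z)(1,a_1,\ldots,a_n,1). \]
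For $x,y\in\mc A^\flat$ we have
\[ g_z(x,a_1,\ldots,a_n,y)=\tau(f_{y\cdot z\cdot x})(1,a_1,\ldots,a_n,1)
=\tau(f_z)(x,a_1,\ldots,a_n,y). \]
Thus $g_z=\tau(f_z)$, and so $(\delta g)_z=f_z$ for every $z$.  Evaluating at
$x=y=1$ gives $\delta g=f$, which proves (1).
\end{proof}

\begin{corollary}
The weak global dimension of a Banach algebra equals its weak bidimension.
A Banach algebra is amenable if and only if all of its Banach right modules
are flat, and if and only if all of its Banach left modules are flat.
\end{corollary}
\begin{proof}
The first statement is the equivalence of (1) and (2) in
Theorem~\ref{dimension}, taken over all $n$.  The statement about right
modules is the case $n=0$.  That about left modules follows by passing to the
opposite algebra.
\end{proof}

It would be interesting to know whether the global dimension and the
bidimension, defined by projective resolutions, also agree.  Our proof does
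not show this, because Theorem~\ref{core} relies on weak$^*$-compactness to
pass from finitely many module norms to all of them.


\end{document}
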